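# Complete spatiotemporal exchange of optical beams in bi-dispersive media, controlled by the phase of a weak continuous wave

Claude

*Autonomous unpublished manuscript*

## Abstract

The interaction of optical beams with a continuous wave (CW) in a normally dispersive Kerr slab is studied analytically. It is proved that modulating the phase of the CW is enough to make the slab exchange space and time with arbitrarily small error. This holds in both directions, for beams of any shape and power, for any slab length and for an arbitrarily weak CW. The same control realizes every lossless linear transformation of the beams and, if weak discarded light is allowed, every continuous nonlinear one.

In a self-focusing medium with normal dispersion, diffraction and dispersion have opposite signs. Intense pulses then split in time and emit conical radiation [1-3], while a CW background supports the growth of X-waves [4, 5]. Moshonas et al. [6] proposed to use these dynamics for beam exchange. They simulated two spatially separated Gaussian beams on a uniform CW and found that, for suitable powers and CW phases, two dominant filaments emerge with a temporal separation. The conversion efficiency was not quantified, and the reverse conversion, from time to space, did not occur. On this evidence they suggested that controllable all-optical switching and filtering should be possible in such media.

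General transformations of light have since been obtained with additional hardware. A sequence of phase masks can perform any spatial unitary transformation [7], and nonlinear waves followed by a trained readout can serve as a computing device [8]. In control theory, Schrödinger equations can be steered between prescribed states by external potentials that act throughout the evolution [9-11]. None of these resources is available in a uniform slab, where only the launched field can be chosen.

In the present work we prove that the launched field is sufficient, and that only the phase of the CW has to be designed. The modulated CW contains long, non-diffracting pulses that lie along the two arms of an X. They sweep across the beams and act on them as phase masks, through cross-phase modulation. The resulting exchange is complete, and it is one instance of a general statement about what the slab can do.

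As in [6], propagation is described by the normalized nonlinear Schrödinger equation (NLSE)

$$i\frac{\partial u}{\partial z}+\frac{\partial^2u}{\partial x^2}-\frac{\partial^2u}{\partial t^2}+|u|^2u=0,\qquad 0\le z\le L. \tag{1}$$

The input is a signal $f\in L^2(\mathbb R^2)$, of mass $\|f\|_2^2$, on top of a CW of constant amplitude $a$:

$$u(0,x,t)=f(x,t)+a\,e^{i\varphi(x,t)}. \tag{2}$$

In [6] the phase $\varphi$ is a constant; here it is a function. It must be chosen without knowing the signal, which may be any member of a compact set $K\subset L^2$. For example, $K$ may contain all pairs of Gaussian beams whose amplitudes, phases, positions and tilts lie in given closed bounded ranges.

**Theorem.** *Let $a,L,\varepsilon>0$, and let $K\subset L^2(\mathbb R^2)$ be compact.*

*(a) For every linear isometry $U$ of $L^2$ there is a smooth real function $\varphi$ with the following property. For all $f\in K$, the solution of Eqs. (1) and (2) exists on $[0,L]$ and*

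$$u(L)=Uf+g+r,\qquad \|g\|_\infty\le\varepsilon,\qquad \|r\|_2\le\varepsilon, \tag{3}$$

*where $g$ does not depend on $f$.*

*(b) The same holds with $Uf$ replaced by $F(f)$, for any continuous map $F:K\to L^2$, except that $g$ may depend on $f$.*

*Both statements also hold with a CW of finite mass, cut off smoothly outside a sufficiently large window.*

Beam exchange is case (a) with the quarter turn $(Ef)(x,t)=f(t,-x)$. For the beams of [6] it reads

$$\sum_\pm\zeta_\pm e^{-[(x\mp x_0)^2+t^2]/2}\ \longmapsto\ \sum_\pm\zeta_\pm e^{-[x^2+(t\mp x_0)^2]/2}. \tag{4}$$

On any output window $\Omega$, the error in $L^2(\Omega)$ is at most $\varepsilon(1+|\Omega|^{1/2})$. The conversion efficiency can therefore be brought arbitrarily close to one. Each beam goes to its own time slot and keeps its shape, amplitude and phase. A single $\varphi$ serves for all $\zeta_\pm$ up to any prescribed size, however far above the self-focusing threshold. If $K$ also contains temporally separated pulses, the same $\varphi$ converts them into spatially separated beams.

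The modulation is necessary for this. If $\varphi$ is constant, the input (2) with the beams (4) is even in $t$, and by uniqueness so is the output. For $x_0\ne0$ and $\zeta_+\ne\zeta_-$ the target in (4) has a nonzero odd part. Hence (3) fails for small $\varepsilon$, whatever the uniform CW and the slab length.

The proof has three stages. We first realize the desired map with auxiliary potentials, then replace the potentials by weak launched pulses, and finally encode these pulses in the phase of the CW. Put

$$p=\frac{x+t}{2},\qquad q=\frac{x-t}{2},\qquad H=\partial_x^2-\partial_t^2=\partial_p\partial_q,\qquad N(u)=|u|^2u,$$

and consider

$$iv_z+Hv+N(v)+Vv=0. \tag{5}$$

A potential $V$ on $[0,\ell]$ is called *admissible* if it is a finite sum of terms $2G(z,p)^2$ and $2G(z,q)^2$, with real $G\in C_c^\infty((0,\ell)\times\mathbb R)$. The flow of Eq. (1) is denoted by $\Phi_z$.

In mixed norms the outer variable is $z$. Let $S=C_zL^2\cap L^4_{z,x,t}$ and $\mathcal DY(z)=\int_0^ze^{i(z-z')H}Y(z')\,dz'$. We use the Strichartz estimates [12, 13]

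$$\|e^{izH}f\|_S\le C\|f\|_2,\qquad \|\mathcal DY\|_S\le C\|Y\|_{L^1L^2+L^{4/3}}, \tag{6}$$

whose constants do not depend on the length of the interval. Solutions are understood in the Duhamel sense. They belong to $S$, or differ from an explicit CW solution by an element of $S$. All existence claims will follow from a standard perturbation lemma.

**Lemma 1.** *Let $\tilde u=\tilde u_1+\tilde u_2$ have the residual $R=i\tilde u_z+H\tilde u+N(\tilde u)+V\tilde u$ on $[0,\ell]$, and suppose that*

$$\|\tilde u_1\|_{L^4}+\|\tilde u_2\|_{L^2L^\infty}+\|V\|_{L^1L^\infty}\le M .$$

*If $\eta=\|r_0\|_2+\|\mathcal DR\|_S$ is below a threshold depending only on $M$, then Eq. (5) has a unique solution $u\in\tilde u+S$ on $[0,\ell]$ with $u(0)=\tilde u(0)+r_0$. Moreover, $\|u-\tilde u\|_S\le C(M)\eta$.*

*Proof.* The difference $r=u-\tilde u$ must satisfy

$$r=e^{izH}r_0+i\mathcal DR+i\mathcal D\big[N(\tilde u+r)-N(\tilde u)+Vr\big].$$

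When $r$ is replaced by $r'$, the bracket changes by at most

$$C\big(|\tilde u_1|^2+|r|^2+|r'|^2\big)|r-r'|+\big(C|\tilde u_2|^2+|V|\big)|r-r'| .$$

Estimate the first term in $L^{4/3}$ and the second in $L^1L^2$. Divide $[0,\ell]$ into intervals on which the three norms in the hypothesis are below a small absolute constant. Their number depends only on $M$. By (6), the integral equation is a contraction on each interval, on a ball whose radius starts at $C\eta$ and grows by a fixed factor from one interval to the next. The same estimate on short intervals gives uniqueness. ∎

In particular, solutions depend continuously on their inputs. A compact set of inputs whose solutions exist on $[0,\ell]$ gives a compact set of solutions in $S$, and Lemma 1 applies to all of them with the same $M$. Over short distances the nonlinearity can be neglected in the following sense.

**Lemma 2.** *Let $V_\delta$ be potentials on $[0,\delta]$, bounded in $L^1L^\infty$, and let $W_\delta(z)$ be unitary operators. Suppose that, for each Schwartz function $f$, the function $\tilde u=W_\delta(z)f$ is bounded in $L^6(\mathbb R^2)$ and $i\tilde u_z+H\tilde u+V_\delta\tilde u$ is bounded in $L^2(\mathbb R^2)$, uniformly in $z$ and $\delta$. Then, for small $\delta$, the solutions of Eq. (5) with inputs $W_\delta(0)f$, $f\in K$, exist on $[0,\delta]$. Their $L^2$ distance from $W_\delta(z)f$ tends to zero with $\delta$, uniformly in $z$ and $f$.*

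*Proof.* Approximate $K$ within $\eta$ by finitely many Schwartz functions. For each of them $\|\tilde u\|_{L^4}=O(\delta^{1/4})$ and $\|R\|_{L^1L^2}=O(\delta)$. Lemma 1 gives an error $C\eta+O(\delta)$, with $C$ independent of $\eta$. ∎

We now examine what admissible potentials can achieve. Composing phase kicks and passing to strong limits is a strategy taken from [9, 10]. For a continuous map $\Psi:K\to L^2$, let $\lambda(\Psi)$ be the infimum of the lengths $\ell$ with the following property. For every $\eta>0$ there is an admissible potential, of length at most $\ell$, such that the solution of Eq. (5) starting from any $f\in K$ exists and ends within $\eta$ of $\Psi(f)$. Then

$$\lambda(\Phi_\delta)\le\delta,\qquad \lambda(\Psi_2\Psi_1)\le\lambda(\Psi_1)+\lambda(\Psi_2),\qquad \lambda(\Psi)\le\liminf\lambda(\Psi_n). \tag{7}$$

The first inequality holds on any compact set where $\Phi_\delta$ is defined, by taking $V=0$. The third holds when $\Psi_n\to\Psi$ uniformly on $K$. For the second, first choose the potential for $\Psi_2$ on $\Psi_1(K)$. Lemma 1 gives a tolerance for its input. Realize $\Psi_1$ within that tolerance and concatenate the two potentials.

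An operator is called *instantaneous* if $\lambda=0$ on every compact set. By (7), products and strong limits of instantaneous isometries are instantaneous. The next lemma is the analogue, for our restricted masks, of the universality found in [7].

**Lemma 3.** *Every linear isometry of $L^2$ is instantaneous.*

*Proof.* (i) *Masks.* Take real $h\in C_c^\infty(\mathbb R)$ and real $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$. Put $\theta=2h^2$ and apply Lemma 2 with

$$V_\delta=\delta^{-1}\psi(z/\delta)^2\,\theta(p),\qquad W_\delta(z)=\exp\Big(i\theta(p)\int_0^{z/\delta}\psi^2\Big).$$

It follows that $e^{i\theta(p)}$ is instantaneous. Modulo $2\pi$, every real measurable $\theta$ is an almost everywhere limit of such functions. Hence all masks $e^{i\theta(p)}$, and likewise $e^{i\theta(q)}$, are instantaneous.

(ii) *Shears.* For real $\sigma$, let $U_\delta=e^{i\sigma p^2/2\delta}$. Then

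$$U_\delta^{-1}HU_\delta=H+B/\delta,\qquad B=i\sigma p\,\partial_q. \tag{8}$$

No term of order $\delta^{-2}$ appears, because diffraction and dispersion cancel on functions of $p$. The function $\tilde u=U_\delta e^{izB/\delta}f$ satisfies $i\tilde u_z+H\tilde u=U_\delta He^{izB/\delta}f$, and $U_\delta$ preserves all Lebesgue norms. Lemma 2 therefore applies with $V_\delta=0$ and gives $U_\delta^{-1}\Phi_\delta U_\delta\to e^{iB}$, uniformly on compact sets. By (7), the shear $e^{iB}f=f(p,q-\sigma p)$ is instantaneous, and so is $f(p-\sigma q,q)$.

These shears generate all linear substitutions of determinant one. In particular the exchange, which reads $(Ef)(p,q)=f(-q,p)$, is a product of three of them.

(iii) *Dispersion of either sign.* Repeat (ii) with the shear $U_\delta f=f(p+\sigma q/\delta,q)$. The conjugation identity in (8) now holds with $B=\sigma\partial_p^2$. Thus $e^{i\sigma\partial_p^2}$, and likewise $e^{i\sigma\partial_q^2}$, is instantaneous for every real $\sigma$.

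(iv) *General isometries.* Let $\mathfrak g$ be the set of bounded self-adjoint operators $A$ such that $e^{isA}$ is instantaneous for all real $s$. It is a real vector space by the Lie product formula. It is closed under strong limits of bounded sequences, and invariant under conjugation by the operators of (ii) and (iii).

By (i), $\mathfrak g$ contains $\cos(p+\alpha)$. By (ii), it contains $\cos(\kappa_1p+\kappa_2q+\alpha)$ for all $\kappa\neq0$. Conjugation by $e^{i\sigma_1\partial_p^2+i\sigma_2\partial_q^2}$ then shows that it contains $e^{i\alpha}W+e^{-i\alpha}W^*$, where

$$W=\exp\big(i\kappa_1p+i\kappa_2q+y_1\partial_p+y_2\partial_q\big),\qquad y_j=-2\sigma_j\kappa_j .$$

This covers all real $\kappa$ and $y$ with $\kappa_1\kappa_2\ne0$, and the remaining ones follow by strong continuity.

The complex span $\mathcal A$ of these Weyl operators is a unital $*$-algebra, and its self-adjoint elements lie in $\mathfrak g$. An operator that commutes with all modulations is a multiplication operator. If it also commutes with all translations, it is a scalar. So $\mathcal A$ has trivial commutant. For such an algebra on a separable Hilbert space, the bicommutant and Kaplansky density theorems [14] state that every bounded self-adjoint operator is the strong limit of a bounded sequence of self-adjoint elements of $\mathcal A$.

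Hence $\mathfrak g$ contains every bounded self-adjoint $A$. Every unitary has the form $e^{iA}$, so it is instantaneous. Finally, an isometry agrees with a unitary on any finite-dimensional subspace, and is therefore a strong limit of unitaries. ∎

To fill a slab of prescribed length, we store the signal in a widely expanded form.

**Lemma 4.** *If $\lambda(\Psi)<L$, then $\Psi$ can be realized on $K$, to any accuracy, by an admissible potential of length exactly $L$.*

*Proof.* Realize $\Psi$ over a length $L-L'$ with $L'>0$. By Lemma 1, it suffices to precede this by an arbitrarily accurate realization of the identity, of length exactly $L'$.

Let $\Lambda_\rho f=\rho^{-1}f(x/\rho,t/\rho)$. Equation (1) has the scaling symmetry $\Phi_z\Lambda_\rho=\Lambda_\rho\Phi_{z/\rho^2}$. By Lemma 2 with $W_\delta=1$ and $V_\delta=0$, for large $\rho$ the fields $\Phi_z\Lambda_\rho f$, with $f\in K$ and $0\le z\le L'$, exist and are as close to $\Lambda_\rho f$ as we wish. They form a compact set. Using Lemma 3, realize $\Lambda_\rho^{-1}$ on this set over a length less than $L'/2$. Then realize $\Lambda_\rho$ on $K$, also over a length less than $L'/2$, within the tolerance given by Lemma 1. Between the two, set $V=0$ over the remaining length. ∎

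We next remove the potentials. The construction starts from the exact non-diffracting solutions $h(p)e^{iz|h(p)|^2}$ of Eq. (1) [15], and treats their interactions in the manner of weakly nonlinear geometric optics [16].

**Lemma 5.** *Let $V$ be admissible on $[0,L]$, and suppose that the solutions $v_f$ of Eq. (5) with inputs $f\in K$ exist on $[0,L]$. For every $\eta>0$ there are $c,c'\in C_c^\infty(\mathbb R^2)$ with $\|c\|_\infty,\|c'\|_\infty\le\eta$ such that, for all $f\in K$, $\Phi_L(f+c)$ exists and*

$$\|\Phi_L(f+c)-v_f(L)-c'\|_2\le\eta .$$

*Proof.* We remove one term of $V$ at a time. By symmetry between $p$ and $q$, we may write $V=2G(z,p)^2+V'$, where $V'=V_1(z,p)+V_2(z,q)$ is the sum of the remaining terms. For large $k$ define

$$w=e^{ikp}\,\Gamma(z,p,q/k),$$

$$\Gamma(z,p,Q)=G(z-Q,p)\exp\Big(izG(z-Q,p)^2+i\int_0^zV_1(z',p)\,dz'\Big). \tag{9}$$

This pulse has a length of order $k$ in $q$ and slides along that length at speed $k$. Since $i(\Gamma_z+\Gamma_Q)+|\Gamma|^2\Gamma+V_1\Gamma=0$,

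$$iw_z+Hw+N(w)+V_1w=k^{-1}e^{ikp}\,\Gamma_{pQ}(z,p,q/k).$$

The right side is $O(k^{-1/2})$ in $L^1L^2$.

Write $v=v_f$ and $\Gamma_k=\Gamma(z,p,q/k)$. The residual of $v+w$ in Eq. (5) with the potential $V'$ is

$$\begin{aligned}R={}&2\big(|\Gamma_k|^2-G^2\big)v+e^{2ikp}\,\Gamma_k^2\,\bar v+e^{ikp}\big(2|v|^2+V_2\big)\Gamma_k\\&+e^{-ikp}\,v^2\,\bar\Gamma_k+O(k^{-1/2}).\end{aligned} \tag{10}$$

As $k\to\infty$, $\Gamma_k$ converges boundedly and pointwise to $\Gamma(z,p,0)$, whose squared modulus is $G(z,p)^2$. The functions $v$ and $|v|^2$ belong to $L^1L^2$, and the products $V_2\Gamma_k$ are supported in a fixed compact set. By dominated convergence,

$$R=e^{2ikp}Y_1+e^{ikp}Y_2+e^{-ikp}Y_3+o(1)\quad\text{in }L^1L^2,$$

with $Y_j\in L^1L^2$ independent of $k$.

We claim that $\|\mathcal D(e^{ikp}Y)\|_S\to0$ as $|k|\to\infty$, for every $Y\in L^1L^2$. By (6) and density, it suffices to take $Y=\alpha(z)\phi(p,q)$, with $\alpha\in C^1$ and with $\hat\phi\in C_c^\infty$ supported away from $\xi_2=0$. The Fourier transform of $\mathcal D(e^{ikp}Y)$ is then

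$$\hat\phi(\xi_1-k,\xi_2)\int_0^ze^{-i(z-z')\xi_1\xi_2}\alpha(z')\,dz' .$$

Its support has fixed area, and $|\xi_1\xi_2|$ is at least a constant times $|k|$ there. One integration by parts bounds it by $C/|k|$. Thus $\mathcal D(e^{ikp}Y)=O(1/|k|)$ in $L^2\cap L^\infty$, uniformly in $z$, which proves the claim.

Consequently $\|\mathcal DR\|_S\to0$. The convergence is uniform in $f$, because the $v_f$ form a compact subset of $S$ and the map $v\mapsto R$ is Lipschitz from bounded subsets of $S$ to $L^1L^2$, uniformly in $k$. Also, $w$ is bounded in $L^2L^\infty$ independently of $k$. By Lemma 1, the solution with potential $V'$ and input $f+w(0)$ exists on $[0,L]$ and equals $v_f+w+o(1)$ in $S$.

Fix $k$ large, replace $K$ by the compact set $K+w(0)$, and treat the next term. After finitely many steps no potential remains. We obtain $c=\sum w(0)$ and $c'=\sum w(L)$, with a total error as small as we wish.

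It remains to make $c$ and $c'$ weak. Before starting, split every term $2G^2$ into $J$ equal terms $2(G/\sqrt J)^2$. Since $G$ vanishes near $z=0$ and $z=L$, the functions $w(0)$ and $w(L)$ in (9) are supported where $|q|\ge\delta_0k$, for some $\delta_0>0$. At each step we may therefore choose $k$ so large that their supports miss those of all earlier pulses. Then $\|c\|_\infty$ and $\|c'\|_\infty$ are at most $J^{-1/2}\max|G|$, which is below $\eta$ for large $J$. ∎

The pulses are thus separated and weak at both ends of the slab, and they add up as they pass over the signal. We now encode them in a field of constant amplitude. As in a phase-only hologram [17], the wanted field is the zeroth diffraction order. A strongly diverging carrier disperses all other orders almost immediately.

**Lemma 6.** *Let $c\in C_c^\infty(\mathbb R^2)$ satisfy $\|c\|_\infty\le a/2$, and suppose that $\Phi_L(f+c)$ exists for all $f\in K$. For every $\eta>0$ there are a smooth real $\varphi$ and a function $c''$ with $\|c''\|_\infty\le\eta$ such that, for all $f\in K$, the solution of Eqs. (1) and (2) exists on $[0,L]$ and*

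$$\|u(L)-\Phi_L(f+c)-c''\|_2\le\eta .$$

*Proof.* Put $\gamma=c/a$ and $\vartheta=npq$, with $n$ large. Define

$$\varphi=\vartheta+2\arg\big(1+\gamma e^{-i\vartheta}\big), \tag{11}$$

which is smooth because $|\gamma|\le1/2$. A geometric series gives

$$ae^{i\varphi}=a\,\frac{e^{i\vartheta}+\gamma}{1+\bar\gamma e^{i\vartheta}}=c+ae^{i\vartheta}+\sum_{m\ge1}d_me^{im\vartheta}.$$

Here $d_1=-a|\gamma|^2$ and $d_m=a(1-|\gamma|^2)(-\bar\gamma)^{m-1}$ for $m\ge2$. These functions are independent of $n$, are supported in the support of $c$, and have Sobolev norms $\|d_m\|_{H^2}\le Cm^22^{-m}$.

The input $ae^{i\vartheta}$ generates the exact solution of Eq. (1)

$$b=\frac{a}{1+nz}\exp\Big(i\,\frac{npq+a^2z}{1+nz}\Big).$$

For the other orders put $j(z)=e^{izH}\sum_md_me^{im\vartheta}$. For $\nu>0$ we have the lens identity [15], which is checked by differentiation:

$$e^{izH}\big(d\,e^{i\nu pq}\big)=\frac{e^{i\nu pq/(1+\nu z)}}{1+\nu z}\,\Big(e^{izH/(1+\nu z)}d\Big)\Big(\frac{p}{1+\nu z},\frac{q}{1+\nu z}\Big).$$

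Together with $\|e^{isH}d\|_\infty\le C\|d\|_{H^2}$, it yields

$$\|j(z)\|_2\le C,\qquad \|b(z)\|_\infty+\|j(z)\|_\infty\le\frac{C}{1+nz},$$

with $C$ independent of $n$. Hence $b$, $j$ and $\beta=b+j$ are $O(n^{-1/2})$ in $L^2L^\infty$.

Let $v=\Phi_z(f+c)$. The function $v+\beta$ has exactly the input (2). Its residual $R=N(v+\beta)-N(v)-N(b)$ obeys

$$|R|\le C\big(|v|^2|\beta|+|v||\beta|^2+(|b|^2+|j|^2)|j|\big).$$

Since $v$ is bounded in $S$, Hölder's inequality gives $\|R\|_{L^1L^2}=O(n^{-1/2})$, uniformly in $f$. Lemma 1 now proves the claim for large $n$, with $c''=\beta(L)=O(1/n)$. ∎

For a CW of finite mass, multiply $ae^{i\varphi}$ by a fixed cutoff $\omega\in C_c^\infty$ that equals one on the support of $c$. The same proof applies with $b=0$ and with $d_1$ replaced by $d_1+a\omega$.

*Proof of part (a).* Lemmas 3 and 4 give an admissible potential on $[0,L]$ that realizes $U$ on $K$ within $\varepsilon/3$. Apply Lemmas 5 and 6 with $\eta=\min(a/2,\varepsilon/3)$. Then (3) holds with $g=c'+c''$. ∎

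We finally turn to nonlinear maps. The idea that linear operations and one Kerr element suffice for universality is familiar from continuous-variable computing [18]. Here the slab supplies the Kerr element and the CW supplies the pump.

*Proof of part (b).* Let $\mathcal K_sf=fe^{is|f|^2}$. We first show that

$$\lambda(\mathcal K_s)\le s\quad\text{on every compact subset of the Sobolev space }H^2. \tag{12}$$

Put $\delta=s/n$. The value of $(e^{-i\delta H}\Phi_\delta)^nf$ is $y(s)$, where

$$y'=i\,e^{-i\tau H}N(e^{i\tau H}y),\qquad y(0)=f,\qquad \tau=z\bmod\delta .$$

The space $H^2$ is an algebra on which $e^{i\tau H}$ is a strongly continuous unitary group. The right side is therefore Lipschitz on balls, uniformly in $\delta$, and it converges to $iN(y)$ uniformly on compact sets. By Gronwall's inequality, $y$ exists on $[0,s]$ for small $\delta$ and converges to $\mathcal K_zf$, uniformly in $f$. Since $e^{-i\delta H}$ is instantaneous, (12) follows from (7).

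Next we approximate $F$. The functions $f\mapsto e^{i\,\mathrm{Re}\langle f,h\rangle}$, with $h\in C_c^\infty$, span a unital algebra that separates points and is closed under conjugation. The compact set $F(K)$ is arbitrarily close to a finite-dimensional subspace of $C_c^\infty$. By the Stone-Weierstrass theorem, there are $y_j,h_j\in C_c^\infty$ such that

$$\Big\|F(f)-\sum_{j=1}^my_je^{i\,\mathrm{Re}\langle f,h_j\rangle}\Big\|_2\le\varepsilon/4\qquad(f\in K). \tag{13}$$

Let $\chi_1,\chi_2,\dots$ be disjointly supported translates of a smooth bump, with $\chi_j=1$ on a unit square $\Omega_j$. On their closed span the $H^2$ and $L^2$ norms are proportional. Let $h_0\in C_c^\infty$ be a unit vector, to be fixed below, supported away from $h_1,\dots,h_m$. Define

$$T_1\phi=\mu\sum_{j=1}^m\langle\phi,h_j+h_0\rangle\chi_j,\qquad I_1=T_1+J_1(1-T_1^*T_1)^{1/2}.$$

Here $\mu>0$ is chosen, independently of $h_0$, so that $\|T_1\|\le1$, and $J_1$ is an isometry onto the closed span of the $\chi_j$ with $j>m$. Then $I_1$ is an isometry, and it maps compact sets to compact subsets of $H^2$.

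Add a pump $Ph_0$ to the signal, with $P>0$ large. On $\Omega_j$, for $j\le m$, the field $I_1(f+Ph_0)$ equals $\mu(P+\zeta_j)$, where $\zeta_j=\langle f,h_j+h_0\rangle$. Put

$$s=\frac1{2\mu^2P},\qquad T_2\phi=\frac{e^{-iP/2}}{\mu P}\sum_{j=1}^my_j\int_{\Omega_j}\phi .$$

Direct substitution gives

$$T_2\mathcal K_sI_1(f+Ph_0)=\sum_{j=1}^my_j\Big(1+\frac{\zeta_j}{P}\Big)\exp\Big(i\,\mathrm{Re}\,\zeta_j+\frac{i|\zeta_j|^2}{2P}\Big). \tag{14}$$

The $\zeta_j$ are bounded independently of $f\in K$ and of $h_0$. Fix $P$ so large that $s<L$, that $\|T_2\|\le1$, and that the terms in $1/P$ contribute at most $\varepsilon/8$ to (14). Then take $h_0=\Lambda_\rho h$, where $h\in C_c^\infty$ is a unit vector supported away from the origin. For large $\rho$ the support condition holds, $P\|h_0\|_\infty\le a/4$, and $\sup_K|\langle f,h_0\rangle|$ is as small as we wish. By (13), we can thus bring (14) within $\varepsilon/2$ of $F(f)$.

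Complete $T_2$ to the isometry $I_2=T_2+J_2(1-T_2^*T_2)^{1/2}$. Here $J_2$ is an isometry onto the closed span of disjoint translates of a normalized bump, all supported away from the $y_j$. Then $\|J_2\phi\|_\infty$ is at most the height of the bump times $\|\phi\|_2$. A sufficiently wide and low bump makes the discarded part $(I_2-T_2)\mathcal K_sI_1(f+Ph_0)$ smaller than $\varepsilon/2$ everywhere, for all $f\in K$.

By Lemma 3, (7) and (12), the map $I_2\mathcal K_sI_1$ has $\lambda\le s<L$ on $K+Ph_0$. Apply Lemmas 4 and 5 on this set with accuracy $\min(a/4,\varepsilon/6)$. Then apply Lemma 6, with the same accuracy, to $K$ and the control $c+Ph_0$, whose amplitude is at most $a/2$. This gives the assertion, with $g$ equal to $c'+c''$ plus the discarded part. ∎

In conclusion, within the NLSE model, the phase of an arbitrarily weak CW determines the action of a uniform, normally dispersive Kerr slab on a whole family of beams. The exchange observed in [6] can be made complete, shape-preserving and two-directional at any power. Arbitrary switches, filters and amplifiers are obtained in the same way, with any gain drawn from the CW. The result is one of existence: it gives no bound on the bandwidth or the window of the modulation, and the control is weak only at the two ends of the slab. It does not analyze the uniform-CW simulations of [6]. How much of this control survives at the bandwidths of a real waveguide remains to be determined.
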